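\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{art}[thm]{}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\Xan}{{X^{\rm an}}}
\newcommand{\Lb}{{\overline L}}
\newcommand{\Ab}{{\overline A}}
\newcommand{\Nb}{{\overline N}}
\newcommand{\Qb}{{\overline Q}}
\newcommand{\Ob}{{\overline O}}
\newcommand{\Acal}{{\mathscr A}}
\newcommand{\Dcal}{{\mathscr D}}
\newcommand{\Hcal}{{\mathscr H}}
\newcommand{\Lcal}{{\mathscr L}}
\newcommand{\Mcal}{{\mathscr M}}
\newcommand{\Ncal}{{\mathscr N}}
\newcommand{\Pcal}{{\mathscr P}}
\newcommand{\Qcal}{{\mathscr Q}}
\newcommand{\Xcal}{{\mathscr X}}
\newcommand{\Zcal}{{\mathscr Z}}
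\newcommand{\PSH}{{\rm PSH}}
\newcommand{\osc}{{\rm osc}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\red}{{\rm red}}
\newcommand{\Div}{{\rm div}}
\newcommand{\ve}{\varepsilon}

\title{Equidistribution over function fields\\ for nef line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We remove the assumptions ``big'' and ``semiample'' from Gubler's equidistribution theorem. To any semipositively metrized line bundle and any place, we attach a canonical probability measure on a family of compact connected subsets of the Berkovich space, called leaves. Galois orbits of small generic points of bounded height are distributed among the leaves according to this measure. The leaves are points if and only if the line bundle is big. Over the function field of a curve, we determine when such small points exist and we show that the theorem is optimal. The bound on the height, which is automatic in the big case, cannot be omitted.
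\end{abstract}

\section{Introduction}

Points of small height for a big line bundle are equidistributed with respect to a Monge--Amp\`ere measure. If the line bundle is not big, then this measure is zero and the usual statement has no meaning. The purpose of this article is to find and to prove the statement which takes its place.

Let $B$ be an integral projective variety over a field $k$, regular in codimension $1$ and polarized by an ample class. We work over $K=k(B)$ with the heights and admissible metrics of \cite{Gu}. Let $X$ be a geometrically integral projective variety of dimension $d\geq1$ over $K$. We fix a place $v$ and we write $\Xan$ for the Berkovich space of $X$ over the completion $K_v$. For $P\in X(\overline K)$, the uniform probability measure on the Galois orbit of $P$ induces a measure $\mu_P$ on $\Xan$. Nothing is lost by working over $K_v$, since a Galois invariant measure over the completed algebraic closure is determined by its image in $\Xan$.

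Let $\Lb$ be a line bundle $L$ with a semipositive admissible metric. Then $L$ is nef. We denote its numerical dimension by $\nu$, so that $L$ is big if and only if $\nu=d$. We fix an ample line bundle $A$ with a semipositive admissible metric and we put
$$R(\ve):=\frac{h_{\Lb+\ve\Ab}(X)}{(d+1)\deg_{L+\ve A}(X)},\qquad h_*:=\lim_{\ve\downarrow0}R(\ve)\in[-\infty,\infty].$$
The limit exists because $R$ is a rational function. A net $(P_m)$ in $X(\overline K)$ is {\it generic} if it eventually leaves every proper closed subset. It has {\it bounded height} if $\limsup_m h_\Ab(P_m)<\infty$. A generic net of bounded height satisfies $\liminf_m h_\Lb(P_m)\geq h_*$. We call a net {\it small} if it has bounded height and $\lim_m h_\Lb(P_m)=h_*$.

Let $\Mcal$ be the weak closure of the set of probability measures
$$\frac{c_1(\Lb)^{\nu}\wedge c_1(\Nb)^{d-\nu}}{L^\nu\cdot N^{d-\nu}}$$
on $\Xan$, where $\Nb$ ranges over the ample line bundles with a semipositive metric at $v$. Let $\Zcal$ be the compact space of non-empty compact subsets of $\Xan$, with the Vietoris topology. Our main result is the following {\it equidistribution theorem}:

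\begin{thm}\label{main}
Let $\Lb$ be any line bundle on $X$ with a semipositive admissible metric.
\begin{itemize}
\item[(a)] There is a unique probability measure $\lambda$ on $\Zcal$ such that $\Mcal$ is the set of first marginals of those probability measures on $\{(x,Z)\in\Xan\times\Zcal\mid x\in Z\}$ whose second marginal is $\lambda$.
\item[(b)] If $(P_m)$ is a small generic net, then every cluster point of $(\mu_{P_m})$ lies in $\Mcal$. Equivalently, every $f\in C(\Xan)$ satisfies
$$\int_\Zcal\min_Zf\,d\lambda\leq\liminf_m\int f\,d\mu_{P_m}\leq\limsup_m\int f\,d\mu_{P_m}\leq\int_\Zcal\max_Zf\,d\lambda.$$
\end{itemize}
\end{thm}

The measure $\lambda$ depends only on $L$ and its metric at $v$. We call the elements of its support the {\it leaves}. Thus a limit distribution is obtained by choosing a leaf according to $\lambda$ and then choosing a point of this leaf. In particular, the averages of $f$ converge whenever $f$ is constant on each leaf.

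If $L$ is big, then $h_*=h_\Lb(X)/((d+1)\deg_L(X))$ and the bound on $h_\Ab$ is automatic by Kodaira's lemma. Moreover, $\Mcal$ consists of the single measure $c_1(\Lb)^d/\deg_L(X)$. We recover Theorem 1.1 of Gubler \cite{Gu}, where $L$ is big and semiample. (The irreducible varieties allowed there are reduced to our case by passing to the geometric components.)

Over number fields, the big case goes back to Szpiro--Ullmo--Zhang \cite{SUZ}, Chambert-Loir \cite{Ch} and Yuan \cite{Yu}. Berman--Boucksom \cite{BB} allowed metrics which are not semipositive. K\"uhne \cite{Ku} and Balla\"y--Sombra \cite{BS} treated cases in which the essential minimum exceeds the normalized height of $X$. We do not consider these two extensions here.

Over function fields, the first results are due to Gubler and to Faber \cite{Fa}. They were extended to adelic curves by Chen--Moriwaki \cite{CM}, to quasi-projective varieties by Yuan--Zhang \cite{YZ2} and Biswas--Cai \cite{BC}, and to further valuations by Guo--Shang--Yang--Yuan \cite{GSYY}. All these theorems require a line bundle of positive volume. Zhang \cite{Zh2} has recently studied the height functional of a nef line bundle through the perturbations $L+\ve A$. He shows also that the measures arising from nef curve classes have finite energy in an ample class. For $\deg_L(X)=0$, however, his functional is constant on semipositive metrics. Our results come from its leading term after division by $\deg_{L+\ve A}(X)$.

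A nef line bundle need not have any sections, so there may be no fibration to which the known theorems could be applied. The leaves serve as a substitute for the fibres. In complex geometry, Eckl's numerically trivial foliations \cite{Ec} play a similar role.

\begin{thm}\label{leaves}
\begin{itemize}
\item[(a)] Every leaf is connected.
\item[(b)] If $L$ is big, then the leaves are points. Otherwise, every leaf meets every effective ample divisor, and no leaf is a point.
\item[(c)] The quotient of two semipositive metrics of $L$ at $v$ is constant on every leaf.
\item[(d)] Suppose that the metric at $v$ is induced by a line bundle $\Lcal$ on a model $\Xcal$. Then there are finitely many leaves. Their union is the set $\Sigma$ of all $x\in\Xan$ such that $\Lcal$ has numerical dimension $\nu$ on the closure of the reduction of $x$. If the special fibre of $\Xcal$ is integral, then $\Sigma$ is the only leaf.
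\end{itemize}
\end{thm}

Note that (d) determines $\lambda$ at all but finitely many places. The next result shows that the bounds in Theorem \ref{main} are best possible for every $f$.

\begin{thm}\label{optimal}
Let $B$ be a curve. A small generic net exists if and only if $h_*$ is finite and $h_\Lb(P)\geq h_*$ for all $P\in X(\overline K)$. In this case, the limit measures of small generic nets are dense in $\Mcal$. In particular, these nets have a common limit measure if and only if $L$ is big.
\end{thm}

For example, the criterion holds with $h_*=0$ if the metric comes from a nef line bundle of numerical dimension $\nu$ on a model of $X$ over $B$. For ample line bundles over number fields, the criterion is due to Balla\"y (\cite{Ba}, Theorem 6.6). We do not prove an analogue of Theorem \ref{optimal} for $\dim(B)>1$. One might hope that Theorem \ref{main} holds without the bound on $h_\Ab$. Example \ref{counter} shows that this is false already for surfaces.

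In \S2, we state the local results which we use. In \S3, we study the energy of $sL+A$ for $s\to\infty$. We follow the variational method of \cite{BBGZ} in the form given by Boucksom--Jonsson \cite{BJ} for ample classes. The new point is that envelopes behave well in this degenerate limit. The leaves are constructed in \S4. In \S5, the fundamental inequality shows that limit measures have finite energy for the limit functional. The proofs are completed in \S6.

\vspace{3mm}
\centerline{\it Terminology}

Line bundles are written additively and may have rational coefficients. Measures are regular Borel measures, and spaces of measures carry the weak topology. We put $\osc(g):=\max g-\min g$. The numerical dimension of a nef line bundle $L$ is the largest $\nu$ with $L^\nu\cdot A^{d-\nu}>0$. It does not increase under restriction to a subvariety, and it is invariant under pull-back by surjective morphisms.

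\section{Chambert-Loir's measures}

In \S2--\S4, $X$ is a geometrically integral projective variety of dimension $d$ over a complete discretely valued field $F$. A uniformizer has absolute value $e^{-1}$.

\begin{art}\rm
A {\it model} is a flat projective scheme $\Xcal$ over the valuation ring with generic fibre $X$. The reduction map $\red$ from $\Xan$ to the special fibre is surjective, and preimages of closed sets are open. A metric is {\it algebraic} if it is induced by a line bundle on a model. It is {\it semipositive} if it is a uniform limit of metrics induced by line bundles which are nef on the special fibre. An algebraic metric is semipositive if and only if its model is nef in this sense \cite{GM}. Differences of semipositive metrized line bundles are {\it admissible}.

For $u\in C(\Xan)$, we obtain $\Nb(u)$ from $\Nb$ by multiplying the metric by $e^{-u}$. We put
$$\PSH(\Nb):=\{u\in C(\Xan)\mid\Nb(u)\text{ is semipositive}\}.$$
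Let $\Ob$ be the trivial metrized line bundle. We call $u$ {\it admissible}, resp.\ a {\it model function}, if $\Ob(u)$ is admissible, resp.\ algebraic. Then we write $dd^cu:=c_1(\Ob(u))$. Model functions are dense in $C(\Xan)$ and stable under $\max$ and $\min$. A model function $u\geq0$ is given by an effective vertical $\mathbb Q$-Cartier divisor $D$ on a suitable model, and $u(x)>0$ if and only if $\red(x)$ lies in the support of $D$.
\end{art}

\begin{art}\rm\label{CL}
For admissible $\Nb_1,\dots,\Nb_d$, Chambert-Loir's measure $c_1(\Nb_1)\wedge\dots\wedge c_1(\Nb_d)$ is multilinear and symmetric, with mass $N_1\cdots N_d$. For semipositive metrics, it is positive and it is continuous under uniform limits (\cite{Gu}, Proposition 2.6).

Suppose that the metrics come from line bundles $\Ncal_i$ on a model. Then the measure is carried by the finitely many points which reduce to the generic points of those components $Y$ of the special fibre with $\Ncal_1\cdots\Ncal_d\cdot Y\neq0$. The integral of the model function given by $D$ is $D\cdot\Ncal_1\cdots\Ncal_d$.
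\end{art}

\begin{prop}\label{facts}
Let $T$ be a product of $d-1$ forms $c_1(\Nb_i)$ with $\Nb_i$ semipositive, and let $\Qb$ be semipositive with $Q$ ample.
\begin{itemize}
\item[(a)] The form $(g,h)\mapsto-\int g\,dd^ch\wedge T$ on admissible functions is symmetric and positive semidefinite.
\item[(b)] $\PSH(\Qb)$ is stable under $\max$ and spans a dense subspace of $C(\Xan)$. It contains $\max(\log\|\sigma\|,c)$ for every section $\sigma$ of $Q$ and every $c\in\mathbb R$.
\item[(c)] For $f\in C(\Xan)$ and $\eta>0$, there is $w\in\PSH(\Qb)$ with $w\leq f$ and $\int(f-w)\,c_1(\Qb(w))^d\leq\eta$.
\item[(d)] Let $\sigma\neq0$ be a section of an admissible $\Nb$. Then $\log\|\sigma\|$ is integrable for all measures in \ref{CL}, and every admissible $g$ satisfies
$$\int g\,c_1(\Nb)\wedge T=\int_{\Div(\sigma)}g\,T-\int\log\|\sigma\|\,dd^cg\wedge T.$$
\end{itemize}
\end{prop}

These statements are known. Part (a) is the local Hodge index theorem (\cite{YZ1}, Theorem 2.1). For (b), see \cite{BJ}, \S1, and the description of semipositive metrics on $Q$ as uniform limits of Fubini--Study metrics (\cite{BE}, Theorem 7.8). Part (c) is the orthogonality property of \cite{BJ}, Definition 2.15. It is deduced in \cite{BJ} from \cite{BE} and \cite{BGM} over every non-archimedean field, and it does not require continuity of envelopes. Statements given there for model functions extend by uniform approximation. Part (d) is the induction formula (\cite{CT}, Th\'eor\`eme 4.1; see also \cite{BE}, \S8).

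\section{Energy for nef line bundles}

In this section and the next, $\Lb$ and $\Ab$ are semipositive and $A$ is ample. We put $\theta:=c_1(\Lb)$, $\alpha:=c_1(\Ab)$, $r:=d-\nu$ and $V:=L^\nu\cdot A^r>0$. The product of $L^{\nu+1}$ with $r-1$ nef classes is zero. Since a positive measure of mass zero vanishes, multilinearity gives
\begin{equation}\label{van}
\theta^{\nu+1}\wedge T=0
\end{equation}
for every product $T$ of $r-1$ admissible forms.

\begin{art}\rm
For rational $t>0$, we consider the increasing union and its difference set
$$\Pcal_t:=\bigcup_{s\in\mathbb N}\PSH(s\Lb+t\Ab),\qquad\Dcal_t:=\Pcal_t-\Pcal_t.$$
We put $\Pcal:=\Pcal_1$. The set $\Pcal_t=t\Pcal$ increases with $t$, contains the constants and is stable under $\max$. We have $\Pcal_t+\Pcal_{t'}\subset\Pcal_{t+t'}$, and $\bigcup_t\Dcal_t$ is dense in $C(\Xan)$.

For $u\in\PSH(s\Lb+\Ab)$, we put $\omega_u:=s\theta+\alpha+dd^cu$ and $V_s:=(sL+A)^d$. We define probability measures and energies by
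\begin{align*}
M_s(u)&:=\frac{\omega_u^d}{V_s},&E_s(u)&:=\frac1{(d+1)V_s}\sum_{j=0}^d\int u\,\omega_u^j\wedge\omega_0^{d-j},\\
M(u)&:=\frac{\theta^\nu\wedge\omega_u^r}{V},&E(u)&:=\frac1{(r+1)V}\sum_{j=0}^r\int u\,\theta^\nu\wedge\omega_u^j\wedge\omega_0^{r-j}.
\end{align*}
By \eqref{van}, $M(u)$ and $E(u)$ do not depend on $s$, so they are defined on $\Pcal$. We write $\mu_0:=M(0)$. Again by \eqref{van}, $\omega_u^d$ is a polynomial in $s$ with leading term $\binom d\nu s^\nu VM(u)$. Moreover, $E_s(u)=\int_0^1(\int u\,M_s(\tau u))\,d\tau$, and similarly for $E$. For fixed $u\in\Pcal$ and $s\to\infty$, we conclude that
\begin{equation}\label{conv}
M_s(u)\to M(u)\ \text{ in total variation},\qquad E_s(u)\to E(u).
\end{equation}
\end{art}

\begin{art}\rm
For $u,w\in\Pcal$, the symmetry in Proposition \ref{facts}(a) gives the usual formula
$$E(w)-E(u)=\frac1{(r+1)V}\sum_{j=0}^r\int(w-u)\,\theta^\nu\wedge\omega_w^j\wedge\omega_u^{r-j}.$$
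The terms decrease with $j$ by semidefiniteness. Hence $E$ is increasing and
\begin{equation}\label{conc}
\int(w-u)\,M(w)\leq E(w)-E(u)\leq\int(w-u)\,M(u).
\end{equation}
The same holds for $E_s$ and $M_s$. If $w\geq u$, then all terms are non-negative and so
\begin{equation}\label{rev}
\int(w-u)\,M(u)\leq(r+1)(E(w)-E(u)).
\end{equation}
For $f\in C(\Xan)$, we put
\begin{align*}
W(f)&:=\sup\{E(u)\mid u\in\Pcal,\ u\leq f\},\\
W_s(f)&:=\sup\{E_s(u)\mid u\in\PSH(s\Lb+\Ab),\ u\leq f\}.
\end{align*}
The function $W$ is increasing and $1$-Lipschitz, and $W(0)=0$.
\end{art}

Although \eqref{conv} concerns a fixed $u$, it controls these suprema:

\begin{lem}\label{exchange}
We have $\limsup_{s\to\infty}W_s(f)\leq W(f)$.
\end{lem}

\proof Let $\eta>0$. We fix $u\in\Pcal$ with $u\leq f$ and $E(u)\geq W(f)-\eta$. Let $s$ be so large that $u\in\PSH(s\Lb+\Ab)$. In the definition of $W_s(f)$, it suffices to consider functions $w$ with $u\leq w\leq f$, since we may replace $w$ by $\max(u,w)$. Then $E(w)-E(u)\leq\eta$. By \eqref{conc} and \eqref{rev}, we get
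\begin{align*}
E_s(w)&\leq E_s(u)+\int(w-u)\,M_s(u)\\
&\leq E_s(u)+(r+1)\eta+\max(f-u)\cdot\|M_s(u)-M(u)\|.
\end{align*}
The last line is independent of $w$. By \eqref{conv}, its limit is at most $W(f)+(r+1)\eta$. \qed

The next estimate takes over the role of Siu's inequality in the big case.

\begin{prop}\label{siu}
For $u\in\Pcal$ and $g\in\Dcal_t$, we have
$$W(u+g)\geq E(u)+\int g\,M(u)-rt\,\osc(g).$$
\end{prop}

\proof We choose $s_0$ such that $u\in\PSH(s_0\Lb+\Ab)$ and $g=g_1-g_2$ with $g_i\in\PSH(\Nb)$ for $\Nb:=s_0\Lb+t\Ab$. Let $s\geq s_0$ and $\eta>0$. By Proposition \ref{facts}(c), there is $w\in\PSH(s\Lb+\Ab)$ such that $h:=w-u$ satisfies $h\leq g$ and $\int(g-h)\,M_s(w)\leq\eta$. We put
$$T:=\frac1{V_s}\sum_{j=0}^{d-1}\omega_w^j\wedge\omega_u^{d-1-j},\qquad\langle a,b\rangle:=-\int a\,dd^cb\wedge T.$$
This pairing is symmetric and positive semidefinite. Since $M_s(w)-M_s(u)=dd^ch\wedge T$, we have
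$$\int a\,M_s(w)=\int a\,M_s(u)-\langle a,h\rangle.$$
For $a=g-h\geq0$, this yields $\langle g-h,h\rangle\geq-\eta$. Adding $\langle g-h,g-h\rangle\geq0$, we obtain $\langle g,h\rangle\leq\langle g,g\rangle+\eta$. Now \eqref{conc} gives
\begin{align*}
W_s(u+g)-E_s(u)&\geq\int h\,M_s(w)\geq\int g\,M_s(w)-\eta\\
&\geq\int g\,M_s(u)-\langle g,g\rangle-2\eta.
\end{align*}
The measure $dd^cg\wedge T$ is the difference of the two positive measures $c_1(\Nb(g_i))\wedge T$. Both have mass $\kappa_s:=d\,N\cdot(sL+A)^{d-1}/V_s$, and hence $\langle g,g\rangle\leq\kappa_s\osc(g)$. Comparing the coefficients of $s^\nu$, we find
$$\lim_{s\to\infty}\kappa_s=dt\binom{d-1}\nu\Big/\binom d\nu=rt.$$
We let $\eta\to0$ and then $s\to\infty$. The claim follows from \eqref{conv} and Lemma \ref{exchange}. \qed

For a probability measure $\mu$ on $\Xan$, we define its {\it energy} by
$$J(\mu):=\sup_{u\in\Pcal}\Big(E(u)-\int u\,d\mu\Big)\in[0,\infty].$$
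Let $\Mcal^1$ be the convex set of all $\mu$ with $J(\mu)<\infty$. Let $\Mcal_A$ be the closure of $\{M(u)\mid u\in\Pcal\}$. Clearly, $\Mcal_A\subset\Mcal$.

\begin{cor}\label{dense}
The set $\Mcal_A$ is the closure of $\Mcal^1$, and hence it is convex. For $\mu\in\Mcal^1$ and $g\in\Dcal_t$, we have
\begin{equation}\label{est}
\Big|\int g\,d\mu-\int g\,d\mu_0\Big|\leq2\sqrt{rt\,\osc(g)\,J(\mu)}.
\end{equation}
\end{cor}

\proof By \eqref{conc}, every $M(u)$ lies in $\Mcal^1$. Now let $\mu\in\Mcal^1$, $u\in\Pcal$ and $\delta(u):=J(\mu)-E(u)+\int u\,d\mu\geq0$. By definition, $W(f)\leq J(\mu)+\int f\,d\mu$ for all $f$. We take $f=u+\ve g$ with rational $\ve\neq0$. As $\ve g\in\Dcal_{|\ve|t}$, Proposition \ref{siu} gives
$$\ve\int g\,(M(u)-\mu)\leq\delta(u)+\ve^2rt\,\osc(g).$$
Since $\ve$ is arbitrary, we get $|\int g\,(M(u)-\mu)|\leq2\sqrt{rt\,\osc(g)\,\delta(u)}$. For $u=0$, this is \eqref{est}. For a sequence with $\delta(u_n)\to0$, it shows that $M(u_n)\to\mu$. \qed

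\section{Leaves}

In this section, we describe $\Mcal_A$ by means of the functional
$$\ell(f):=\min_{\mu\in\Mcal_A}\int f\,d\mu=\inf_{\mu\in\Mcal^1}\int f\,d\mu\qquad(f\in C(\Xan)).$$
By the Hahn--Banach theorem, a probability measure $\mu$ lies in $\Mcal_A$ if and only if $\int f\,d\mu\geq\ell(f)$ for all $f$.

\begin{lem}\label{lW}
We have $\ell(f)\leq W(f)$.
\end{lem}

\proof By continuity, we may assume that $f\in\Dcal_t$. Let $0\leq j<n$. We apply Proposition \ref{siu} with $g=f/n$ to all $u\in\Pcal$ with $u\leq jf/n$. This yields
$$W\Big(\frac{j+1}nf\Big)\geq W\Big(\frac jnf\Big)+\frac{\ell(f)}n-\frac{rt\,\osc(f)}{n^2}.$$
We sum over $j$ and we let $n\to\infty$. \qed

For $f\in C(\Xan)$, we define pointwise
$$f_t:=\sup\{u\in\Pcal_t\mid u\leq f\},\qquad f^\flat:=\inf_{t>0}f_t.$$
In the supremum, we may restrict to $u\geq\min f$. The family of these $u$ is directed upwards. Hence $f_t$ is lower semicontinuous, and $\int f_t\,d\mu_0=\sup_u\int u\,d\mu_0$ by regularity. The function $f^\flat$ is a bounded Borel function which increases with $f$. For $n\in\mathbb N$ and $c\in\mathbb R$, we have $(nf+c)^\flat=nf^\flat+c$.

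\begin{lem}\label{flat}
For $f,g\in C(\Xan)$, we have $\ell(f)=\int f^\flat\,d\mu_0$, and $\min(f,g)^\flat=\min(f^\flat,g^\flat)$ holds $\mu_0$-almost everywhere.
\end{lem}

\proof By \eqref{conc}, we have $E(u)\leq\int u\,d\mu_0$. Hence Lemma \ref{lW} gives $\ell(f)\leq tW(f/t)\leq\int f_t\,d\mu_0$. For $t\to0$, we get $\ell(f)\leq\int f^\flat\,d\mu_0$.

Let $u,w\in\Pcal_t$ with $\min f\leq u\leq f$ and $\min g\leq w\leq g$. Then
$$\min(u,w)=(u+w)-\max(u,w)\in\Dcal_{2t},$$
and its oscillation is bounded by a constant $C$ which depends only on $f$ and $g$. For $\mu\in\Mcal^1$, inequality \eqref{est} shows that
$$\int\min(f,g)\,d\mu\geq\int\min(u,w)\,d\mu_0-2\sqrt{2rtCJ(\mu)}.$$
We take the supremum over $u$ and $w$, then we let $t\to0$, and finally we take the infimum over $\mu$. This gives the first inequality in
$$\int\min(f^\flat,g^\flat)\,d\mu_0\leq\ell(\min(f,g))\leq\int\min(f,g)^\flat\,d\mu_0.$$
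Since $\min(f,g)^\flat\leq\min(f^\flat,g^\flat)$ everywhere, the second claim follows. The first is the case $g=f$. \qed

The uniqueness argument in the next proof is Choquet's \cite{Cho}. The description by marginals is known from the theory of random sets \cite{Ar}.

\begin{prop}\label{lambda}
There is a unique probability measure $\lambda$ on $\Zcal$ with $\ell(f)=\int\min_Zf\,d\lambda$ for all $f\in C(\Xan)$. It is also the unique measure for which Theorem \ref{main}(a) holds with $\Mcal_A$ in place of $\Mcal$.
\end{prop}

\proof The Gelfand transform identifies $L^\infty(\mu_0)$, as an ordered algebra, with $C(\Omega)$ for a compact space $\Omega$. The measure $\mu_0$ induces a probability measure on $\Omega$. For $\xi\in\Omega$, we put $\phi(f):=f^\flat(\xi)$. By Lemma \ref{flat},
$$\phi(\min(f,g))=\min(\phi(f),\phi(g)),\qquad\phi(nf+c)=n\phi(f)+c.$$
In particular, $\phi$ is increasing. Let $Z=Z(\xi)$ be the common zero set of the functions in $I:=\{g\leq0\mid\phi(g)=0\}$.

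We claim that $Z\neq\emptyset$ and $\phi(f)=\min_Zf$. As $\min(f-\phi(f),0)\in I$, we have $f\geq\phi(f)$ on $Z$. Conversely, suppose that $f>c$ on $Z$. Since $I$ is stable under $\min$, some $g\in I$ is negative on the compact set $\{f\leq c\}$. Then $f\geq c+ng$ for large $n$, and hence $\phi(f)\geq c$. This proves the claim.

The functions $Z\mapsto\min_Zf$ are continuous and separate the points of $\Zcal$, so they define its topology. Therefore $\xi\mapsto Z(\xi)$ is continuous. By Lemma \ref{flat}, the image measure $\lambda$ represents $\ell$.

For $U\subset\Xan$ open, regularity gives $\lambda(\{Z\subset U\})=\sup\{\ell(f)\mid0\leq f\leq1_U\}$ for any $\lambda$ representing $\ell$. The sets $\{Z\subset U\}$ are stable under finite intersections. By Stone--Weierstrass, all continuous functions on $\Zcal$ are measurable for the $\sigma$-algebra which they generate. Hence $\lambda$ is unique.

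For any probability measure $\lambda'$ on $\Zcal$, the first marginals considered in Theorem \ref{main}(a) form a compact convex set. The minimum of $\int f\,d\mu$ on this set is $\int\min_Zf\,d\lambda'$. Indeed, this is a lower bound, and it is attained because $\lambda'$ lifts to the compact set $\{(x,Z)\mid x\in Z,\ f(x)=\min_Zf\}$, which maps onto $\Zcal$. By Hahn--Banach, the set of marginals equals $\Mcal_A$ if and only if $\lambda'$ represents $\ell$. \qed

\begin{prop}\label{indep}
Let $\Nb_1,\dots,\Nb_r$ be semipositive with $N_i$ ample, and let $\beta_i:=c_1(\Nb_i)$. Then
$$\mu:=\frac{\theta^\nu\wedge\beta_1\wedge\dots\wedge\beta_r}{L^\nu\cdot N_1\cdots N_r}$$
lies in $\Mcal_A$. Hence $\Mcal_A=\Mcal$, and $\lambda$ is independent of $\Ab$.
\end{prop}

\proof We may assume that $r\geq1$. We have to show that $\int f\,d\mu\geq\ell(f)$, and we may assume that $f\geq0$. By Lemma \ref{flat}, there are $u_n\in\Pcal_{1/n}$ with $0\leq u_n\leq f$ and $\int u_n\,d\mu_0\to\ell(f)$. Let $\Phi(\Nb_1,\dots,\Nb_r)$ be the limit of $\int u_n\,d\mu$ along a fixed free ultrafilter. Then $\Phi\leq\int f\,d\mu$ and $\Phi(\Ab,\dots,\Ab)=\ell(f)$. By symmetry, it is enough to prove that $\Phi$ does not depend on $\Nb_1$.

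Let $T:=\theta^\nu\wedge\beta_2\wedge\dots\wedge\beta_r$. By \eqref{van}, the measure $(dd^cu_n+\alpha/n)\wedge T$ is positive. Hence $dd^cu_n\wedge T$ has total variation $O(1/n)$. For admissible $h$, we get
$$\int u_n\,dd^ch\wedge T=\int h\,dd^cu_n\wedge T\to0.$$
Thus $\Phi$ is independent of the metrics. It is also invariant under scaling the $N_i$. We may therefore assume that $\Nb_2,\dots,\Nb_r$ are obtained from $O(1)$ with its standard metric by projective embeddings.

We intersect $X$ with one generic hyperplane for each of these embeddings. The result $S$ is defined over a rational function field over $F$, which we complete with respect to the Gauss valuation. By Bertini's theorem, $S$ is geometrically integral of dimension $\nu+1$. For a continuous function $g$ and a product $\gamma$ of $\nu+1$ semipositive forms, all defined over $F$, we have
\begin{equation}\label{slice}
\int g\,\gamma\wedge\beta_2\wedge\dots\wedge\beta_r=\int_Sg\,\gamma.
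\end{equation}
Indeed, on a model to which the embeddings extend as morphisms, the generic hyperplanes intersect the special fibre properly. For algebraic data, both sides are therefore the same intersection number. The general case follows by approximation.

Now let $\Nb,\Nb'$ be two choices for $\Nb_1$, scaled such that $N\cdot L^\nu\cdot S>N'\cdot L^\nu\cdot S$. As $L^{\nu+1}\cdot S=0$, the polynomial
$$\big((N+sL)^{\nu+1}-(\nu+1)(N+sL)^\nu\cdot N'\big)\cdot S$$
has leading term $(\nu+1)s^\nu(N-N')\cdot L^\nu\cdot S$, so it is positive for large $s$. By Siu's theorem (\cite{Gu}, Theorem 4.5), a multiple $p(N+sL-N')$ with $p>0$ has a non-zero section $\sigma$ on $S$. We may assume that $\|\sigma\|\leq1$. On $S$, we have $\theta^{\nu+1}=0$ and $dd^cu_n\wedge\theta^\nu\geq-\frac1n\alpha\wedge\theta^\nu$. Since $u_n\geq0$, Proposition \ref{facts}(d) yields
$$p\int_Su_n\,\big(c_1(\Nb)-c_1(\Nb')\big)\wedge\theta^\nu\geq\frac1n\int_S\log\|\sigma\|\,\alpha\wedge\theta^\nu.$$
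The right hand side tends to $0$. By \eqref{slice}, we obtain
$$(N\cdot L^\nu\cdot S)\,\Phi(\Nb,\Nb_2,\dots)\geq(N'\cdot L^\nu\cdot S)\,\Phi(\Nb',\Nb_2,\dots).$$
By scaling, the quotient of the two degrees can be made arbitrarily close to $1$. Hence $\Phi(\Nb,\Nb_2,\dots)\geq\Phi(\Nb',\Nb_2,\dots)$. Exchanging $\Nb$ and $\Nb'$ gives equality. \qed

\noindent{\bf Proof of Theorem \ref{leaves}:} We use repeatedly that a non-negative continuous function on $\Zcal$ with integral zero vanishes at every leaf.

(a) Let $f,g\geq0$ be continuous functions with disjoint supports. Let $\Qb:=s\Lb+t\Ab$ and let $u\in\PSH(\Qb)$ with $0\leq u\leq f+g$. We claim that $\min(u,f)\in\PSH(\Qb)$.

For rational $\eta>0$, we approximate $\Qb$ and $\Qb(u)$ up to $\eta$ by nef models $\Qcal$ and $\Qcal(u')$. Then $w:=\max(u'-2\eta,0)$ is a model function with $u-4\eta\leq w\leq u$, and $\Qcal(w)$ is nef. Let $w_1$ be the minimum of $w$ and a non-negative model function which is large on the support of $f$ and zero on the support of $g$. On a suitable model, $w_1$ and $w-w_1$ are given by effective vertical divisors $D_1,D_2$ with disjoint supports. Since $\Qcal+D_1+D_2$ is nef, $\Qcal+D_1$ has non-negative degree on the curves contained in $D_1$. Since $\Qcal$ is nef, the same holds for all other vertical curves. Hence $\Qcal(w_1)$ is nef. As $|w_1-\min(u,f)|\leq4\eta$, the claim follows.

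The same applies to $g$, and $u=\min(u,f)+\min(u,g)$. We deduce that $(f+g)_t\leq f_t+g_t$, and hence $\ell(f+g)\leq\ell(f)+\ell(g)$. Therefore every leaf $Z$ satisfies $\min_Z(f+g)=\min_Zf+\min_Zg$. If $Z$ were disconnected, we could choose $f,g$ such that the left hand side is $1$ and the right hand side is $0$.

(b) If $L$ is big, then $\Mcal=\{\mu_0\}$. By uniqueness, $\lambda$ is the image of $\mu_0$ under $x\mapsto\{x\}$.

Now let $r\geq1$ and let $\sigma\neq0$ be a section of an ample line bundle $N$, endowed with a semipositive metric. We put $u_n:=\max(\log\|\sigma\|,-n)$ and $T:=\theta^\nu\wedge\alpha^{r-1}$. For admissible $g$, Proposition \ref{facts} and dominated convergence give
$$\int g\,c_1(\Nb(u_n))\wedge T=\int g\,c_1(\Nb)\wedge T+\int u_n\,dd^cg\wedge T\to\int_{\Div(\sigma)}g\,T.$$
By Proposition \ref{indep}, $\Mcal$ contains a measure carried by $\Div(\sigma)^{\rm an}$. By Proposition \ref{lambda}, almost every $Z$ meets this set. This is a closed condition, so it holds for every leaf. Since the effective ample divisors have no common point, no leaf is a point.

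(c) A function $u\in\PSH(\Lb)$ lies in $\Dcal_t$ for all $t$. By \eqref{est}, $\int u\,d\mu$ is constant on $\Mcal$. Hence $\int(\max_Zu-\min_Zu)\,d\lambda=0$.

(d) By Proposition \ref{indep}, we may assume that $\Ab$ comes from an ample line bundle on $\Xcal$. Then $\mu_0$ has finite support, which we may identify with $\Omega$. It is a single point if the special fibre is integral. This proves the claims on the number of leaves. Their union $\Sigma'$ is the smallest closed set carrying all measures in $\Mcal$.

For a subvariety $Y$ of the special fibre of a model dominating $\Xcal$, let $\nu(Y)$ be the numerical dimension of $\Lcal$ on $Y$. By flatness, $\nu(Y)\leq\nu$. The complement of $\Sigma$ is the union of the open sets $\red^{-1}(Y)$ with $Y\subset\Xcal$ and $\nu(Y)<\nu$, so $\Sigma$ is closed. For a model function $u\in\Pcal$, the measure $M(u)$ is carried by $\Sigma$, by \ref{CL}. These measures are dense in $\Mcal$, and hence $\Sigma'\subset\Sigma$.

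Suppose that $x\in\Sigma\setminus\Sigma'$. We choose a model function $f\geq0$ which vanishes on $\Sigma'$ and has $f(x)>0$. It is given by an effective divisor $D$ on a model dominating $\Xcal$. Some component $Y$ of $D$ contains the reduction of $x$, and so $\nu(Y)=\nu$. For $\Hcal$ ample on this model, we get
$$\int f\,\theta^\nu\wedge c_1(\Hcal)^r=D\cdot\Lcal^\nu\cdot\Hcal^r>0.$$
This is impossible, since a positive multiple of $\theta^\nu\wedge c_1(\Hcal)^r$ lies in $\Mcal$. \qed

\section{The fundamental inequality}

We return to the function field $K$, and we apply the previous sections over $F=K_v$. Let $n_v>0$ be the weight of $v$ in the product formula.

\begin{art}\rm
An admissible metric over $K$ is a family of admissible metrics at all places, induced by a single model over a dense open subset of $B$. We write $\Nb_0\cdots\Nb_d$ for the height of $X$ with respect to $\Nb_0,\dots,\Nb_d$. In $\Nb(u)$, only the metric at $v$ is changed. For admissible $u$, Theorem 3.5 of \cite{Gu} gives
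\begin{equation}\label{change}
\begin{split}
\Ob(u)\cdot\Nb_1\cdots\Nb_d&=n_v\int u\,c_1(\Nb_1)\wedge\dots\wedge c_1(\Nb_d),\\
h_{\Ob(u)}(P)&=n_v\int u\,d\mu_P.
\end{split}
\end{equation}
Let $\Qb$ be semipositive with $Q$ ample, and let $(P_m)$ be generic. The fundamental inequality (\cite{Gu}, Propositions 5.10 and 5.11 with $\ve=0$) states that
\begin{equation}\label{FI}
\frac{\Qb^{d+1}}{(d+1)Q^d}\leq\liminf_mh_\Qb(P_m).
\end{equation}
\end{art}

\begin{prop}\label{finite}
Let $(P_m)$ be a generic net with $H:=\limsup_mh_\Ab(P_m)<\infty$. Then $\liminf_mh_\Lb(P_m)\geq h_*$. If the net is small, then $h_*$ is finite and every cluster point $\mu$ of $(\mu_{P_m})$ satisfies
$$n_vJ(\mu)\leq H-R'(0).$$
\end{prop}

\proof By \eqref{FI}, we have $R(\ve)\leq\liminf_mh_\Lb(P_m)+\ve H$. This proves the first claim. For large $c$, the line bundles $cA\pm L$ are ample, so their heights are bounded below. Hence $h_\Lb(P_m)$ is eventually bounded. For a small net, we conclude that $h_*$ is finite, and so the rational function $R$ is regular at $0$.

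Passing to a subnet, we may assume that $\mu_{P_m}\to\mu$. Let $u\in\Pcal$. For large $s$, we apply \eqref{FI} to $\Qb=(s\Lb+\Ab)(u)$. By \eqref{change}, we get
$$sR(1/s)+n_vE_s(u)\leq sh_*+H+n_v\int u\,d\mu.$$
For $s\to\infty$, we have $s(R(1/s)-h_*)\to R'(0)$ and $E_s(u)\to E(u)$. Taking the supremum over $u$ proves the claim. \qed

In the rest of this section, $B$ is a curve. Then an admissible metric is a uniform limit of metrics induced by line bundles on projective models $\pi:\Xcal\to B$. For these, heights are intersection numbers (see \cite{Gu}, \S3).

\begin{prop}\label{nef}
If there is a small generic net, then $h_\Lb(P)\geq h_*$ for all $P\in X(\overline K)$.
\end{prop}

\proof Suppose not. After scaling the metric at $v$, we have $h_\Lb(P)<0<h_*$ for some $P$. Let $H$ be as above, let $s$ be large and let $\Qb:=s\Lb+\Ab$. For sufficiently divisible $n$, let $\Lambda_n$ be the $k$-vector space of sections of $nQ$ of norm at most $1$ at all places. Let $U_n$ be its $K$-span. We estimate $\dim_k\Lambda_n$ in both directions.

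{\it Step 1.} We approximate $\Qb$ by $\pi$-ample models $\Qcal$ whose norms are at least those of $\Qb$. For large $n$, we have $\dim_k\Lambda_n\geq\chi(B,\pi_*(n\Qcal))=\chi(\Xcal,n\Qcal)$. Hence
\begin{equation}\label{low}
\limsup_n\frac{(d+1)!\,\dim_k\Lambda_n}{n^{d+1}}\geq\Qb^{d+1}.
\end{equation}
If a non-zero $\sigma\in\Lambda_n$ has norm at most $e^{-i}$ at $v$, then $h_\Qb\geq in_v/n$ outside $\Div(\sigma)$. The small net shows that $in_v\leq n(sh_*+H)$. We filter $\Lambda_n$ by $i\in\mathbb N$. Each graded piece embeds into the reduction modulo $v$ of a submodule of $U_n$ over the valuation ring. So it has $k$-dimension at most $n_v\dim_KU_n$, and we get
\begin{equation}\label{up}
\dim_k\Lambda_n\leq\big(n(sh_*+H)+n_v\big)\dim_KU_n.
\end{equation}

{\it Step 2.} We show that the sections in $U_n$ vanish to high order at $P$. We choose models $\Lcal,\Acal$ on some $\Xcal$ whose norms are at most those of $\Lb,\Ab$, such that $\Lcal\cdot\Gamma<0$ for the closure $\Gamma$ of $P$. Let $\Xcal'$ be the normalized blowing up of $\Xcal$ in $\Gamma$, and let $G_1,\dots,G_p$ be the horizontal components of the exceptional Cartier divisor. Subtracting fibres from this divisor, we obtain a Cartier divisor $G$ whose vertical part is $\leq0$. For $\Hcal$ ample on $\Xcal'$, the class $\gamma_i:=\Hcal^{d-1}\cdot G_i$ pushes forward to $b_i\Gamma$ with $b_i>0$.

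A non-zero $\sigma\in\Lambda_n$ has an effective divisor $D$ on $\Xcal'$ of class $n(s\Lcal+\Acal)$. Let $j\geq0$ be the minimum of the numbers $\ord_{G_i}(D)/\ord_{G_i}(G)$, attained at $i$. Then $D-jG$ is effective and does not contain $G_i$. Therefore
$$j\,G\cdot\gamma_i\leq D\cdot\gamma_i=nb_i(s\Lcal+\Acal)\cdot\Gamma.$$
Since $\Lcal\cdot\Gamma<0$, there is $a>0$, independent of $\sigma$, $n$ and large $s$, with $j\geq ans$. We conclude that $\ord_{G_1}\geq ans$ on $U_n$.

{\it Step 3.} On the normalization of the geometric generic fibre of $\Xcal'$, we choose an admissible flag starting with a prime divisor over $G_1$. Let $\Delta\subset\mathbb R^d$ be the Okounkov body of $Q$. It has volume $Q^d/d!$, and the dimension of a space of sections is the number of its valuation vectors (\cite{LM}, \S1 and Theorem 2.3). Taking degrees with respect to an ample class, we find $b>a$, independent of $s$, with $0\leq x_1\leq bs$ on $\Delta$. As $Q$ is semiample, $\Delta$ contains a point with $x_1=0$. The homothety of ratio $a/b$ centred at this point maps $\Delta$ into $\Delta\cap\{x_1\leq as\}$. With $\rho:=(a/b)^d$, Step 2 now yields
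$$\dim_KU_n\leq(1-\rho)\frac{Q^d}{d!}n^d+o(n^d).$$
Together with \eqref{low} and \eqref{up}, this gives $sR(1/s)\leq(1-\rho)(sh_*+H)$. For $s\to\infty$, we obtain the contradiction $h_*\leq(1-\rho)h_*$. \qed

To construct points, we use complete intersection curves, as in \cite{BH}.

\begin{lem}\label{points}
Let $\Qb$ be semipositive with $Q$ ample and $h_\Qb\geq0$ on $X(\overline K)$. Let $\Nb_1,\dots,\Nb_p$ be admissible, let $Y$ be a proper closed subset of $X$ and let $\eta>0$. Then there is $P\in X(\overline K)$ outside $Y$ with
$$\Big|h_{\Nb_i}(P)-\frac{\Nb_i\cdot\Qb^d}{Q^d}\Big|<\eta\qquad(i=1,\dots,p).$$
\end{lem}

\proof By approximation, we may assume that all metrics are induced by line bundles on one model $\Xcal$ and that the model $\Qcal$ of $Q$ is nef on the fibres. Adding a small multiple of a fibre restores $h_\Qcal\geq0$, and then $\Qcal$ is nef. After adding a small ample class, we may assume that $\Qcal$ is ample. These changes affect the quotients in the claim arbitrarily little.

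The irreducible components of $\Xcal\otimes_k\overline k$ are conjugate. On one of them, we intersect $d$ general divisors in a very ample multiple of $\Qcal$. By Bertini's theorem, we get an irreducible curve. Its image $\Gamma$ in $\Xcal$ is not contained in the closure of $Y$, and there is $c>0$ with $\Ncal\cdot\Gamma=c\,\Ncal\cdot\Qcal^d$ for all line bundles $\Ncal$ on $\Xcal$. Taking a fibre for $\Ncal$, we see that $\Gamma$ has degree $cQ^d$ over $B$. Its generic point gives $P$ with $h_\Ncal(P)=\Ncal\cdot\Qcal^d/Q^d$. \qed

\section{Equidistribution theorems}

We now prove the two global theorems. Then we consider algebraic metrics, and we show that the bound on the height is necessary.

\vspace{3mm}
\noindent{\bf Proof of Theorem \ref{main}:} Part (a) follows from Propositions \ref{lambda} and \ref{indep}. By Proposition \ref{finite} and Corollary \ref{dense}, every cluster point of $(\mu_{P_m})$ lies in $\Mcal^1\subset\Mcal$. The space of probability measures is compact, so this is equivalent to $\liminf_m\int f\,d\mu_{P_m}\geq\ell(f)$ for all $f$. Using $f$ and $-f$, we get the inequalities in (b). \qed

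\noindent{\bf Proof of Theorem \ref{optimal}:} The criterion is necessary by Propositions \ref{finite} and \ref{nef}. Now suppose that it holds. For every $u\in\Pcal$, we will construct a small generic net with limit measure $M(u)$. Scaling the metrics at $v$ and adding a constant to $u$, we may assume that $h_*=0$, $h_\Ab\geq0$ and $u\geq0$. For large $s$, Lemma \ref{points} then applies to $\Qb_s:=s\Lb+\Ab(u)$.

The equality $h_*=0$ means that $(\Lb+\ve\Ab)^{d+1}=o(\ve^r)$. Hence $\Lb^j\cdot\Ab^{d+1-j}=0$ for all $j\geq\nu+1$. By \eqref{change} and \eqref{van}, this remains true if any factors $\Ab$ are replaced by $\Ab(u)$. Since $Q_s^d$ has degree $\nu$ in $s$, we obtain
$$\frac{\Lb\cdot\Qb_s^d}{Q_s^d}=O(1/s),\qquad\frac{\Ab\cdot\Qb_s^d}{Q_s^d}=O(1),\qquad\frac{\Ob(g)\cdot\Qb_s^d}{Q_s^d}=n_v\int g\,M_s(u)$$
for every model function $g$.

We consider the directed set of triples $m=(s,Y,G)$, where $Y$ is a proper closed subset of $X$ and $G$ is a finite set of model functions. Let $P_m$ be given by Lemma \ref{points} for $\Qb_s$, $Y$, $\eta=1/s$ and the line bundles $\Lb$, $\Ab$, $\Ob(g)$ with $g\in G$. This net is generic and small, and $\mu_{P_m}\to M(u)$ by \eqref{conv}.

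The measures $M(u)$ are dense in $\Mcal$ by Proposition \ref{indep}. Finally, $\Mcal$ has only one element if and only if all leaves are points. By Theorem \ref{leaves}(b), this means that $L$ is big. \qed

\begin{cor}
Let $K$ be any function field and suppose that the metric of $L$ at $v$ is algebraic. Then $\Sigma$ has finitely many connected components $\Sigma_i$. If $U_i$ are pairwise disjoint open neighbourhoods of the $\Sigma_i$, then every small generic net satisfies $\lim_m\mu_{P_m}(U_i)=\mu_0(\Sigma_i)$.
\end{cor}

\proof By Theorem \ref{leaves}, $\Sigma$ is a finite union of connected leaves. A continuous function between $1_{\Sigma_i}$ and $1_{U_i}$ is constant on each leaf. Hence Theorem \ref{main} gives $\liminf_m\mu_{P_m}(U_i)\geq\mu_0(\Sigma_i)$. The right hand sides have sum $1$, which proves the claim. \qed

\begin{ex}\rm\label{counter}
We show that Theorem \ref{main}(b) fails without the bound on $h_\Ab$. Let $X_0$ be Mumford's smooth complex projective surface with a line bundle $L_0$ such that $L_0^2=0$ and $L_0\cdot\Gamma>0$ for all curves $\Gamma$ (\cite{Laz}, Example 1.5.2). Let $K=\mathbb C(z)$, let $v$ be the place $z=0$ and let $X:=X_0\otimes K$. We use the constant models of $L_0$ and of an ample line bundle to define $\Lb$ and $\Ab$.

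Then $\nu=1$, $h_*=0$ and $h_\Lb\geq0$, so small generic nets exist. By Theorem \ref{leaves}(d), the only leaf is the set $\Sigma$ of points whose reduction is not a closed point.

Let $p\in X_0(\mathbb C)$. As $L_0^2=0$, the Seshadri constant of $L_0$ at $p$ is zero (\cite{Laz}, \S5.1). Hence there are irreducible curves $\Gamma_m$ through $p$ with $L_0\cdot\Gamma_m/{\rm mult}_p(\Gamma_m)\to0$. Since $L_0\cdot\Gamma_m\geq1$, we may assume that they are distinct. The maximal ideal of $p$ defines a divisor $D_m$ of degree ${\rm mult}_p(\Gamma_m)$ on the normalization of $\Gamma_m$. We choose $n_m\geq m$ such that $n_mD_m$ is very ample. Then there is a rational function $\tau_m$ with zero divisor $n_mD_m$ and with simple poles.

The equation $z^{n_m}=\tau_m$ defines an irreducible smooth projective curve $C_m$ of degree $n_m$ over $\Gamma_m$. Its function field is a finite extension of $K$, so the map $C_m\to X_0$ gives a point $P_m\in X(\overline K)$. The zero divisor of $z$ on $C_m$ is the pull-back of $D_m$. It follows that
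$$h_\Lb(P_m)=\frac{L_0\cdot\Gamma_m}{{\rm mult}_p(\Gamma_m)}\to0.$$
It follows also that all conjugates of $P_m$ lie in the closed polydisc of radius $|z|_v$ around $p$. This is a compact set disjoint from $\Sigma$.

The sequence $(P_m)$ is generic. Indeed, consider an irreducible surface in $X_0\times\mathbb P^1$. If it does not dominate $X_0$, then it contains the image of at most one $C_m$. If it has degree $n>0$ over $X_0$, then it can contain the image of $C_m$ only for $n_m\leq n$.

Thus the upper bound in Theorem \ref{main}(b) fails for a continuous function which is $0$ on $\Sigma$ and $1$ on the polydisc.
\end{ex}

\begin{rem}\rm
Theorems \ref{main} and \ref{leaves} hold also at the finite places of a number field. Indeed, \S2--\S4 are local. The proof of Proposition \ref{finite} rests on \eqref{change} and \eqref{FI}, which are available in that setting by \cite{Zh1}.
\end{rem}

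\end{document}
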